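\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{ques}[lem]{Question}
\newtheorem{conj}[lem]{Conjecture}

\title{The smallest counterexamples to Hendry's Conjecture have fifteen vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hendry's Conjecture asserts that Hamiltonian chordal graphs are cycle extendable. Lafond and Seamone refuted it with a counterexample of each order $n \geq 15$. We prove that these are the only possible orders. More precisely, some Hamiltonian chordal graph on $n$ vertices has a non-extendable cycle of length $\ell<n$ if and only if $13 \leq \ell \leq n-2$. The range is the same for $3$-connected graphs, and it is $2k+9 \leq \ell \leq n-2$ for $k$-connected graphs when $k$ is large. We also show that every counterexample contains a clique of size $5$, an independent set of size $6$ and an induced bull. Both numbers are best possible, and the last statement answers a question of Lafond, Seamone and Sherkati.
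\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or multiple edges. A cycle through every vertex of a graph is {\em Hamiltonian}, as is a graph which has such a cycle. An {\em extension} of a cycle $C$ is a cycle whose vertex set consists of $V(C)$ and one further vertex. We call $C$ {\em non-extendable} if it is not Hamiltonian and has no extension. A graph with no non-extendable cycle is {\em cycle extendable}, and it is {\em fully cycle extendable} if its triangles also cover its vertices.

A graph is {\em chordal} if all of its induced cycles are triangles. Every vertex of a Hamiltonian chordal graph lies in a triangle, so the two notions of extendability agree for these graphs. Hendry proposed the following in 1990.

\begin{conj}[Hendry's Conjecture \cite{H90}]
Every Hamiltonian chordal graph is fully cycle extendable.
\end{conj}

Lafond and Seamone \cite{LS15} found a counterexample on $n$ vertices for each $n \geq 15$; the smallest has a non-extendable cycle of length $13$. Strongly chordal and highly connected counterexamples were then obtained independently by Lafond, Seamone and Sherkati \cite{LSS22} and by Rong, Li, Wang and Yang \cite{RLWY21}. The latter authors give a $k$-connected counterexample for every $k \geq 2$ and $n \geq 2k+11$. None of these papers decides whether there are smaller counterexamples, or shorter non-extendable cycles.

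Here we determine the exact range. Our main result, Theorem \ref{range}, is that a Hamiltonian chordal graph on $n$ vertices with a non-extendable cycle of length $\ell$ exists if and only if
\[ 13 \leq \ell \leq n-2. \]
In particular, Hendry's Conjecture is true for graphs on at most $14$ vertices, and for cycles of length at most $12$ in graphs of any order. The proof does not use a computer. We also show that (a) the range does not change if the graph must be $3$-connected, which lowers the bound of \cite{RLWY21} from $17$ vertices to $15$, and (b) for $k \geq 603$ the range for $k$-connected graphs is $2k+9 \leq \ell \leq n-2$, so that the bound of \cite{RLWY21} is then optimal. The exact range for $4 \leq k \leq 602$ remains open.

Section \ref{counter} gives the examples, which are a small modification of known ones. The lower bounds are proved in Section \ref{lower}, where we also establish the conjecture for graphs of independence number at most $5$, for $K_5$-free graphs and for bull-free graphs. Section \ref{open} lists some remaining questions.

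\section{Counterexamples of every possible size}\label{counter}

We first fix some notation. For $U \subseteq V(G)$, we write $G[U]$ for the subgraph induced by $U$, and $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. A vertex is {\em complete} to $U$ if it is adjacent to all of $U$, and {\em universal} if it is adjacent to all other vertices of $G$. The {\em join} $G_1 \vee G_2$ consists of disjoint copies of $G_1$ and $G_2$ and all edges between them. A {\em cover} of a graph is a set of disjoint paths, possibly of one vertex, which together contain every vertex. If a graph $L$ has at least $k \geq 2$ vertices, then a cover with fewer than $k$ paths can be cut into one with exactly $k$. Hence $K_k \vee L$ is Hamiltonian if and only if $L$ has a cover with at most $k$ paths.

For $t \geq 2$ and $p \geq 1$, let $F = F(t,p)$ be the graph in Figure \ref{base}. It consists of a path $abz_1 \cdots z_tcde$, a vertex $x$ complete to this path, pendant vertices $a',b',d',e'$ attached to $a,b,d,e$ respectively, and a clique $W$ of $p$ further vertices, each adjacent to $c$ and $x$. It is chordal and has $10+t+p$ vertices. Put $Z = \{z_1, \ldots, z_t\}$. The graph $F(t,1)$ comes from the counterexamples of \cite{LSS22,RLWY21} by deleting two vertices, and the next lemma is essentially contained in \cite{RLWY21}.

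\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\foreach \i in {0,1,2,4,5,6,7} {\draw (3,2) -- (\i,0); \fill (\i,0) circle (2pt);}
\draw (0,0) -- (2.4,0);
\draw[dotted] (2.4,0) -- (3.6,0);
\draw (3.6,0) -- (7,0);
\foreach \i in {0,1,6,7} {\draw (\i,0) -- (\i,-0.9); \fill (\i,-0.9) circle (2pt);}
\fill (3,2) circle (2pt);
\draw[line width=2pt] (3,2) -- (5.6,1.8) -- (5,0);
\node[draw,circle,fill=white] at (5.6,1.8) {$W$};
\node[above] at (3,2) {$x$};
\node[below left] at (0,0) {$a$};
\node[below left] at (1,0) {$b$};
\node[below] at (2,0) {$z_1$};
\node[below] at (4,0) {$z_t$};
\node[below] at (5,0) {$c$};
\node[below right] at (6,0) {$d$};
\node[below right] at (7,0) {$e$};
\node[below] at (0,-0.9) {$a'$};
\node[below] at (1,-0.9) {$b'$};
\node[below] at (6,-0.9) {$d'$};
\node[below] at (7,-0.9) {$e'$};
\end{tikzpicture}
\caption{The graph $F(t,p)$}\label{base}
\end{center}
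\end{figure}

\begin{lem}\label{twopaths}
For $Z' \subseteq Z$, the graph $F - Z'$ has a cover with at most two paths if and only if $Z' = \emptyset$ or $Z' = Z$.
\end{lem}

\begin{proof}
Write $W$ also for a path through all of $W$. Then $a'axWcz_t \cdots z_1bb'$ and $d'dee'$ cover $F$, while $a'abb'$ and $e'exWcdd'$ cover $F - Z$.

Suppose that $F-Z'$ has such a cover for some other $Z'$. The pendant vertices must be the four ends of the paths, so every other vertex meets two edges of the cover. In particular, the cover contains $aa'$, $bb'$ and a subpath from $x$ to $c$ through $W$. A maximal subpath inside $Z \setminus Z'$ continues to two of $b,c,x$. These are not $b$ and $c$, because $Z' \neq \emptyset$, and they are not $c$ and $x$, because the cover has no cycle. So they are $b$ and $x$. This accounts for both edges at $b$ and both edges at $x$, leaving no second edge for $a$.
\end{proof}

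\begin{thm}\label{examples}
If $k \geq 2$ and $2k+9 \leq \ell \leq n-2$, then some $k$-connected Hamiltonian chordal graph on $n$ vertices has a non-extendable cycle of length $\ell$. When $k=2$, the graph may be taken to be $3$-connected.
\end{thm}

\begin{proof}
Let $L$ consist of $F(n-\ell,\, \ell-2k-8)$ and $k-2$ isolated vertices, and let $G = K_k \vee L$. Then $G$ is chordal and $k$-connected, and has $n$ vertices. If $k=2$, then $L$ is connected and so $G$ is $3$-connected. By Lemma \ref{twopaths}, for $Z' \subseteq Z$ the graph $G - Z'$ is Hamiltonian exactly when $Z'$ is $\emptyset$ or $Z$. As $|Z| \geq 2$, a Hamiltonian cycle of $G-Z$ is the required cycle.
\end{proof}

We will also refer to the $15$-vertex counterexample $G_0$ of \cite{LSS22,RLWY21}. It arises from $K_2 \vee F(2,1)$, where $V(K_2) = \{y_1,y_2\}$, by deleting the edges from $y_1$ to $W \cup \{b',d'\}$ and from $y_2$ to $W \cup \{a',e'\}$. Both covers in Lemma \ref{twopaths} still close up to cycles. Since $G_0$ is $K_3 \vee P_7$ with triangles pasted onto five edges, it is chordal with clique number $5$. Its independence number is $6$: the set $W \cup \{a',b',d',e',z_1\}$ is independent, and the cliques $\{a,a',y_1\}$, $\{b,b',y_2\}$, $\{d,d'\}$, $\{e,e'\}$, $W \cup \{c,x\}$ and $Z$ partition the vertices.

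\section{Conditions under which cycles extend}\label{lower}

A graph is {\em $L$-free} if none of its induced subgraphs is isomorphic to $L$. The {\em bull} is a triangle with pendant vertices attached to two of its vertices, one to each. Among the Hamiltonian chordal graphs already known to be fully cycle extendable are those which are
\begin{compactitem}
\item planar \cite{J02};
\item interval graphs \cite{AS06,CFGJ06}, split graphs \cite{AS06} or, more generally, spider intersection graphs \cite{ABS13};
\item $4$-leaf powers \cite{RLWY21};
\item bull-free, and also $K_{1,5}$-free or $(K_2 \vee P_5)$-free \cite{LS15}.
\end{compactitem}
Besides bounding the length of a non-extendable cycle, we will weaken planarity to the exclusion of $K_5$ in the first item and remove the additional hypothesis from the last.

\subsection{Minimal counterexamples}

Let $Q$ be a set of vertices inducing a connected subgraph of $G$. We call the components of $G - (Q \cup N(Q))$ the {\em pockets} of $Q$, and we identify components with their vertex sets. The following facts are standard.

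\begin{prop}\label{chordal}
Let $G$ be chordal and let $G[Q]$ be connected.
\begin{compactenum}[(a)]
\item A vertex outside an induced path and adjacent to both of its ends is complete to the path.
\item If $D$ is a pocket of $Q$, then $N(D)$ is a clique contained in $N(Q)$.
\item If $K \subseteq N(Q)$ is a clique, then some vertex of $Q$ is complete to $K$.
\end{compactenum}
\end{prop}

\begin{proof}
If (a) failed, the vertex and the subpath between two of its successive neighbours would form an induced cycle of length at least $4$. In (b), shortest paths through $D$ and through $Q$ between nonadjacent vertices of $N(D)$ would also form such a cycle. For (c), take $z \in Q$ with the most neighbours in $K$, and suppose $z$ is not adjacent to $x \in K$. Let $z'$ be the neighbour of $x$ on a shortest path from $z$ to $x$ through $Q$. By (a), every neighbour of $z$ in $K$ is adjacent to $z'$. So is $x$, contrary to the choice of $z$.
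\end{proof}

For the rest of Section \ref{lower}, $G$ is a Hamiltonian chordal graph, $C$ is a non-extendable cycle of $G$, $S = V(C)$ and $\ell = |S|$. Orient $C$, and let $v^-$ and $v^+$ be the predecessor and successor of $v \in S$; we use the same notation for subsets of $S$. No vertex outside $S$ is adjacent to both $v$ and $v^+$, so all universal vertices lie in $S$.

The next two lemmas develop observations from \cite{LS15,RLWY21}, with the successor argument of Chv\'atal and Erd\H{o}s \cite{CE72}.

\begin{lem}\label{successors}
Let $Q$ be a component of $G-S$. No cycle with vertex set $S$ has an edge with both ends in $N(Q)$. The sets $N(Q)^+$ and $N(Q)^-$ are disjoint from $N(Q)$, and each is independent.
\end{lem}

\begin{proof}
The ends of such an edge have a common neighbour in $Q$ by Proposition \ref{chordal}(c), and inserting it gives an extension of $C$. Applying this to $C$ shows that $N(Q)^+$ avoids $N(Q)$. Suppose $x,y \in N(Q)$ and $x^+y^+ \in E(G)$. Then $x^+$ and $y^+$ lie in the same pocket, so $xy \in E(G)$ by Proposition \ref{chordal}(b). The cycle $C - xx^+ - yy^+ + xy + x^+y^+$ contradicts the first statement. The argument for $N(Q)^-$ is symmetric.
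\end{proof}

Thus $C - N(Q)$ consists of $|N(Q)|$ paths, which we call the {\em arcs} of $Q$. The two vertices of $N(Q)$ which flank an arc on $C$ are {\em consecutive}. Each arc lies within a pocket, so consecutive vertices are adjacent by Proposition \ref{chordal}(b).

We say that $(G,C)$ is {\em minimal} if every cycle containing $S$ has vertex set $S$ or $V(G)$. Any pair $(G,C)$ becomes minimal when $G$ is restricted to the vertices of a shortest cycle properly containing $S$. Given a minimal pair, we fix a Hamiltonian cycle $H$ of $G$. An {\em ear} is a subpath of $H$ with both ends in $S$ and with nonempty interior disjoint from $S$. Every vertex outside $S$ lies on an ear.

\begin{lem}\label{minimal}
Let $(G,C)$ be minimal and let $Q$ be a component of $G-S$.
\begin{compactenum}[(a)]
\item No cycle which contains $S$ and avoids $Q$ has an edge with both ends in $N(Q)$.
\item Every ear is an induced path. In particular, $N(Q)$ is not a clique and $|N(Q)| \geq 4$.
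\end{compactenum}
\end{lem}

\begin{proof}
A cycle as in (a) has vertex set $S$, so Lemma \ref{successors} applies. For (b), take an ear with ends $u,v$, and suppose $uv \in E(G)$. By Proposition \ref{chordal}(c), some interior vertex $z$ of the ear is adjacent to $u$ and $v$. Replacing the ear in $H$ by $uv$ gives a cycle which, by minimality, has vertex set $S$. Replacing it by $uzv$ therefore gives an extension of $C$, a contradiction. Any other chord of the ear shortens $H$ to a cycle which still properly contains $S$, contrary to minimality. Finally, the ends of an ear through $Q$ are nonadjacent vertices of $N(Q)$, and consecutive vertices are adjacent, so $|N(Q)| \geq 4$.
\end{proof}

Our main tool combines one part of a long path with the opposite part of $C$.

\begin{lem}\label{exchange}
Let $(G,C)$ be minimal, let $Q$ be a component of $G-S$, and let $P$ be a Hamiltonian path of $G-Q$ with ends $u,v \in N(Q)$. Then $uv \notin E(G)$. If $u$ is complete to $X = N(v) \cap N(Q)$, then $|X| \geq 3$ and some vertex of $X$ is not universal.
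\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{minimal}(a). Let $B$ consist of $v$ and the pockets in which $v$ has a neighbour, and let $A = V(G) \setminus (Q \cup X \cup B)$. Then $u \in A$, and Proposition \ref{chordal}(b) shows that no edge joins $A$ to $B$. The graph $C-X$ consists of exactly $|X|$ paths, and $P-X$ of at most $|X|+1$ paths. Each of these paths lies in $A$ or in $B$. So one of $A,B$ contains no more paths of $P-X$ than of $C-X$. Both $u$ and $v$ are complete to $X$, and the rest of the argument is symmetric in $(u,A)$ and $(v,B)$, so we may assume that this set is $B$.

The set $X$ contains the two vertices consecutive with $v$. Suppose $X = \{x,y\}$. Then $C-X$ has one path in $A$ and one in $B$. Hence $P$ starts at $v$, passes through all of $B$, and then reaches a vertex of $X$, say $x$. Continue along $C$ through $S \cap A$ to $y$, and return by the edge $yv$. This cycle contradicts Lemma \ref{minimal}(a).

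Now suppose that all vertices of $X$ are universal. Take the paths of $P-X$ in $B$ and the paths of $C-X$ in $A$. There are at most $|X|$ of them, and they contain $S \setminus X$, which has at least $|X|$ vertices. Cut them into exactly $|X|$ paths, and join these into a cycle through the vertices of $X$. Since $v$ is an end of one of the paths, the cycle has an edge from $v$ to $X$. This again contradicts Lemma \ref{minimal}(a).
\end{proof}

\begin{lem}\label{five}
If $(G,C)$ is minimal and $G$ has $m$ universal vertices, then $|N(Q)| \geq \max\{5,m+3\}$ for every component $Q$ of $G-S$.
\end{lem}

\begin{proof}
Suppose not, and let $u,v$ be the ends of an ear through $Q$. Then $u,v$ is the only nonadjacent pair in $N(Q)$. Indeed, if $|N(Q)| = 4$ then the cycle of consecutive vertices has a chord, and if $|N(Q)| \leq m+2$ then all other vertices of $N(Q)$ are universal. So every ear through $Q$ joins $u$ to $v$. Two such ears would make up all of $H$, which is impossible as $\ell \geq 3$. Hence $H-Q$ is a Hamiltonian path of $G-Q$ from $u$ to $v$. This contradicts Lemma \ref{exchange}, with $X = N(Q) \setminus \{u,v\}$.
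\end{proof}

In a minimal pair, $N(Q)^+$ and any one vertex of $Q$ thus form an independent set of size at least $6$. This gives a first bound, which is best possible because of $G_0$.

\begin{cor}\label{alpha}
Every Hamiltonian chordal graph with independence number at most $5$ is fully cycle extendable.
\end{cor}

\subsection{Short cycles}

When $C$ is short, Lemma \ref{five} forces nearly all arcs to be single vertices. This leaves only one configuration.

\begin{lem}\label{tight}
Let $(G,C)$ be minimal, and suppose $\ell \leq 2|N(Q)|+2$ for every component $Q$ of $G-S$. Then $G-S$ has only one component $Q$, and $\ell = 2|N(Q)|+2$. Moreover, there is only one ear, and only one pocket of $Q$ has more than one vertex.
\end{lem}

\begin{proof}
By hypothesis, all arcs of a component are single vertices, except for either one arc of three vertices or at most two arcs of two vertices.

Suppose that $Q$ and $Q'$ are distinct components, and let $D$ be the pocket of $Q'$ containing $Q$. Then $N(Q) \subseteq D \cup N(D)$. Since $N(D)$ is a clique and $N(Q')$ is not, there is a vertex $w \in N(Q') \setminus N(D)$. None of $w^-,w,w^+$ lies in $D$. None lies in $N(D)$ either, since $N(D) \subseteq N(Q')$ and $w^-,w^+ \notin N(Q')$. So $w^-ww^+$ is an arc of $Q$, and the other arcs of $Q$ are single vertices. In particular, $w = w_Q$ depends only on $Q$, the cycle $C$ is even, and $N(Q) \cup \{w_Q\}$ is one of its two colour classes.

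This holds for every ordered pair of components. Because $w_Q \in N(Q')$, the colour class is the same for all components; call it $R$. Then no vertex of $S \setminus R$ has a neighbour outside $S$. Furthermore,
\[ S \setminus R = N(Q)^+ \cup \{w_Q^+\} = N(Q)^- \cup \{w_Q^-\}, \]
so by Lemma \ref{successors} the only possible edge within $S \setminus R$ is $w_Q^-w_Q^+$. The same is true with $Q'$ in place of $Q$. As $w_Q \neq w_{Q'}$ and $\ell > 4$, there is no such edge. Now $G-R$ has more than $|R|$ components, which is impossible in a Hamiltonian graph.

So there is only one component $Q$; put $q = |N(Q)|$. Since $G - N(Q)$ has at most $q$ components, one of which is $Q$, some edge joins two different arcs. By Lemma \ref{successors}, an arc with one vertex is not adjacent to the first or last vertex of any other arc.

Suppose there is an arc $w^-ww^+$. Then $w$ is adjacent to a one-vertex arc $s$. If $w^-w^+ \notin E(G)$, then deleting the $q+1$ vertices of $N(Q) \cup \{w\}$ leaves $q+2$ components, a contradiction. If $w^-w^+ \in E(G)$, let $b$ be the successor of $w^+$. Follow $C$ from $b$ to $s$, go to $w$, $w^+$ and $w^-$ in turn, and follow $C$ backwards to $s^+$. This path has vertex set $S$. Its ends $b,s^+ \in N(Q)$ are adjacent, because both have neighbours in the pocket containing $w$. This contradicts Lemma \ref{successors}.

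Hence there are two arcs with two vertices each, and $\ell = 2q+2$. These two arcs form one pocket, and each of the other $q-2$ arcs is a pocket by itself. Thus $G-N(Q)$ has exactly $q$ components, and $H$ passes through each of them only once.
\end{proof}

We rule out this configuration with a rotation, in the sense of P\'osa \cite{P76}.

\begin{thm}\label{short}
In a Hamiltonian chordal graph with $m \geq 0$ universal vertices, every non-extendable cycle has length at least $\max\{13, 2m+9\}$.
\end{thm}

\begin{proof}
Universal vertices lie in $S$, so passing to a minimal pair does not decrease $m$. Assume, then, that $(G,C)$ is minimal and $\ell \leq \max\{12,2m+8\}$. By Lemma \ref{five}, we may apply Lemma \ref{tight}. So $G-S$ has one component $Q$, with $|N(Q)| = \max\{5,m+3\}$, and $P = H-Q$ is a Hamiltonian path of $G-Q$ with nonadjacent ends $u,v \in N(Q)$.

Let $D$ be the pocket with more than one vertex. Since $N(D)$ is a clique, we may assume $u \notin N(D)$. Then $u^-$ and $u^+$ are one-vertex pockets, and one of them, say $r$, is not next to $u$ on $P$. Write $P = u \cdots ar \cdots v$. All neighbours of $r$ lie in $N(Q)$, so $a \in N(Q) \setminus \{u,v\}$. Reversing the initial segment gives a second Hamiltonian path $a \cdots ur \cdots v$ of $G-Q$. By Lemma \ref{exchange}, $av \notin E(G)$. Therefore $X = N(v) \cap N(Q)$ is contained in $N(Q) \setminus \{u,a,v\}$.

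None of $u,a,v$ is universal. If $|N(Q)| = m+3$, it follows that every vertex of $X$ is universal, contrary to Lemma \ref{exchange}. If $|N(Q)| = 5$, then $X$ consists of the two vertices $x,y$ consecutive with $v$, and we may name them so that $vxuay$ is a $5$-cycle. No chord of this cycle meets $v$, so chordality gives $xy \in E(G)$. The $4$-cycle $xuay$ now has a chord, so $u$ or $a$ is complete to $X$. Lemma \ref{exchange}, applied to the corresponding path, gives $|X| \geq 3$, a contradiction.
\end{proof}

A Hamiltonian cycle extends every cycle which misses just one vertex. Theorems \ref{examples} and \ref{short} therefore give our main result.

\begin{thm}\label{range}
There is a Hamiltonian chordal graph on $n$ vertices with a non-extendable cycle of length $\ell$ if and only if $13 \leq \ell \leq n-2$. In particular, Hendry's Conjecture has a counterexample on $n$ vertices if and only if $n \geq 15$. Both statements remain true if the graph is required to be $3$-connected.
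\end{thm}

\subsection{Highly connected chordal graphs}

If $G$ is $k$-connected, with $k$ large and $\ell$ close to $2k$, then we can find $k$ vertices which serve as well as universal ones. To show this we use a theorem of Moon and Moser \cite{MM63}: a bipartite graph with $k \geq 2$ vertices on each side is Hamiltonian if any two nonadjacent vertices on opposite sides have degree sum at least $k+1$.

\begin{thm}\label{connected}
Let $k \geq 603$. There is a $k$-connected Hamiltonian chordal graph on $n$ vertices with a non-extendable cycle of length $\ell$ if and only if $2k+9 \leq \ell \leq n-2$.
\end{thm}

\begin{proof}
By Theorem \ref{examples}, it remains to show that $\ell \geq 2k+9$ when $G$ is $k$-connected. Let $Q$ be any component of $G-S$, let $v \in N(Q)$, and let $D$ be the pocket containing $v^+$. The clique $N(D) \subseteq N(Q)$ contains $v$ and separates $D$ from $Q$, so it has at least $k$ vertices. Hence $|N(Q)| \geq k$ and $\ell \geq 2k$. Counting $v^+$, we also see that $v$ has at least $k$ neighbours in $S$. So does any vertex of $S$ with no neighbour outside $S$, and thus $G[S]$ has minimum degree at least $k$.

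Suppose that $\ell = 2k+d$ with $0 \leq d \leq 8$. By Lemma \ref{successors}, $S$ contains an independent set $I$ of size $k$. Put $J = S \setminus I$, and say that a vertex {\em misses} those vertices of $J$, other than itself, to which it is not adjacent. A vertex of $I$ misses at most $d$ vertices, and so does a vertex of $J$ with at most one neighbour in $I$. A vertex of $J$ with two neighbours in $I$ is adjacent to all their other common neighbours, so it misses at most $2d$. Thus every vertex of $S$ misses at most $16$ vertices.

Choose an induced subgraph $G'$ of $G$ for which $(G',C)$ is minimal. Each $z \in V(G') \setminus S$ lies on an ear, which is an induced path. A vertex of $J$ missed by neither end of the ear is adjacent to both ends, and hence to $z$ by Proposition \ref{chordal}(a). So $z$ misses at most $32$ vertices.

Let $Y$ consist of $k$ vertices of $J$ with the most neighbours in $I$. There are at most $kd$ nonadjacent pairs between $I$ and $J$. Each $y \in Y$ has no more non-neighbours in $I$ than any of the $d$ vertices of $J \setminus Y$, so it has at most $kd/(d+1)$. It therefore has at least $k/9 \geq 67$ neighbours in $I$.

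Add edges to $G'$ to make every vertex of $Y$ universal. The new graph is Hamiltonian and chordal, so by Theorem \ref{short} it contains an extension of $C$, through a vertex $z$ say. Deleting $Y$ from this extension and cutting paths if necessary, we obtain a cover $\mathcal{P}$ of $G[(S \setminus Y) \cup \{z\}]$ with exactly $k$ paths. These have $d+1 \leq 9$ edges in total, so all but at most $18$ vertices of $I$ are one-vertex paths of $\mathcal{P}$.

Form a bipartite graph on $Y \cup \mathcal{P}$ by joining $y$ to a path when $y$ is adjacent in $G$ to each end of that path. Every path has degree at least $k-32-16$, and every $y \in Y$ has degree at least $67-18$. These bounds sum to $k+1$, so the bipartite graph has a Hamiltonian cycle. It yields a cycle of $G$ with vertex set $S \cup \{z\}$, a contradiction.
\end{proof}

\subsection{$K_5$-free chordal graphs}

The next theorem contains Jiang's theorem on planar graphs \cite{J02}. The graph $G_0$ shows that $K_5$ cannot be replaced by $K_6$.

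\begin{thm}\label{K5}
Every $K_5$-free Hamiltonian chordal graph is fully cycle extendable.
\end{thm}

\begin{proof}
Otherwise there is a minimal pair $(G,C)$ in which $G$ is $K_5$-free. Fix a component $Q$ of $G-S$. By Proposition \ref{chordal}(c), cliques in $N(Q)$ have at most three vertices. Every pocket contains an arc, since a pocket disjoint from $S$ would be a component of $G-S$ whose neighbourhood is a clique. The vertices flanking the arcs of a pocket $D$ lie in the clique $N(D)$. As $|N(Q)| \geq 4$, it follows that $D$ contains either just one arc, or just the two arcs next to some $w \in N(Q)$. In the second case we call $w$ the {\em pivot} of $D$. Then $N(D) = \{x,w,y\}$, where $x$ and $y$ are the vertices consecutive with $w$.

We claim that $N(w) \subseteq Q \cup D \cup \{x,y\}$. Let $U = V(G) \setminus (Q \cup D \cup \{x,w,y\})$. The vertices of $S \cap U$ form a path of $C$ which meets every pocket other than $D$. So $G[U]$ is connected, and $x,y \in N(U)$. If also $w \in N(U)$, then some $t \in U$ is complete to $\{x,w,y\}$ by Proposition \ref{chordal}(c). There is no clique of size $4$ in $N(Q)$, so $t$ lies in a pocket $D' \neq D$, and $N(D') = \{x,w,y\}$. But all arcs flanked by two of these three vertices lie in $D$, so $D'$ contains no arc. This proves the claim. In particular, a pivot has only two neighbours in $N(Q)$. Since $xy \in E(G)$, each of $x,y$ has at least three, and so neither is a pivot.

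Let $R$ be the set of vertices of $N(Q)$ which are not pivots. A {\em block} is a pocket together with its pivot, if it has one. Counting arcs shows that there are exactly $|R|$ blocks. By the previous paragraph, an edge leaving a block either ends in $R$ or joins a pivot to $Q$.

At least two edges of $H$ join each block to $R$. This is clear for a block without a pivot. Suppose it fails for a block $D \cup \{w\}$, with $x,y$ as above. Each passage of $H$ through $D$ joins two distinct vertices of $\{x,w,y\}$, and so uses an edge to $R$. Hence there is only one passage, and it joins $w$ to one of $x,y$, say $y$. In $C$, replace the segment from $x$ through $w$ to $y$ by the edge $xw$ followed by this passage. The resulting cycle contradicts Lemma \ref{minimal}(a).

As $H$ has degree $2$ at each vertex of $R$, exactly two of its edges join each block to $R$, and none joins $R$ to $Q$. An even number of edges of $H$ leave each block, so each pivot is joined to $Q$ by zero or two edges of $H$. Then no edge of $H$ leaves the set formed by $Q$ and the pivots of the second kind. This set is nonempty and avoids the pockets, a contradiction.
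\end{proof}

\subsection{Bull-free chordal graphs}

Lafond and Seamone \cite{LS15} left the bull-free case unresolved, and it is posed as a question in \cite{LSS22}. We settle it by applying Lemma \ref{minimal} within the modular decomposition.

A {\em module} is a set $M$ of vertices such that every vertex of $N(M)$ is complete to $M$. A graph is {\em prime} if its only nonempty modules are the single vertices and the whole vertex set; the path $P_5$ is an example. Gallai \cite{G67} proved that if a graph on at least two vertices and its complement are both connected, then its maximal proper modules partition its vertices, and contracting each of them to a vertex gives a prime graph. Olariu \cite{O91} (see also \cite{BDHP17}) proved that a prime graph with no induced bull and no induced $\overline{P_5}$ is either triangle-free or the complement of a bipartite graph. Note that $\overline{P_5}$ is not chordal.

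\begin{thm}\label{bull}
Every bull-free Hamiltonian chordal graph is fully cycle extendable.
\end{thm}

\begin{proof}
Otherwise there is a minimal pair $(G,C)$ in which $G$ is bull-free. If $u \cdots v$ is an ear, then $u^+u \cdots vv^+$ is an induced path. Indeed, an edge $u^+v$ or $uv^+$ would put $u$ and $v$ in the neighbourhood of one pocket, and the other chords are excluded by Lemmas \ref{successors} and \ref{minimal}. Hence each $z \notin S$ is the middle vertex of an induced five-vertex path $P_z$.

Let $M$ be a smallest module which is not a clique and is not contained in $S$. By chordality, $X = N(M)$ is a clique. For $z \in M \setminus S$, the two neighbours of $z$ on $P_z$ cannot both lie in $X$. As $P_z$ is prime, it lies entirely in $M$. Both $G[M]$ and its complement are connected, since otherwise the component containing $P_z$ would be a smaller choice for $M$.

Call the maximal proper modules of $G[M]$ its {\em parts}, and let $T$ be the prime graph obtained by contracting them. It is connected and isomorphic to an induced subgraph of $G$. A part containing a vertex $z \notin S$ is a clique, by the choice of $M$, so $P_z$ meets five different parts. Thus $T$ has three independent vertices, and is not the complement of a bipartite graph. By Olariu's theorem $T$ is triangle-free, and so it is a tree. Parts which are not leaves of $T$ are cliques, by chordality. A part containing a vertex $z \notin S$ is not a leaf. It also contains no $s \in S$, since $z$ would be adjacent to $s$ and $s^+$.

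Choose a part $B$ disjoint from $S$ so that all other such parts lie in one component of $T-B$, and fix $z \in B$. Let $T_0, \ldots, T_r$ be the subsets of $M$ corresponding to the components of $T-B$, where $r \geq 1$ and $T_1, \ldots, T_r \subseteq S$. Each $T_i$ contains a leaf of $T$, and so meets $S$. Since $N(T_i) = B \cup X$ and $C$ avoids $B$, we have $X \neq \emptyset$. Let $U_i$ be the part in $T_i$ adjacent to $B$. If $U_i$ were a leaf, then $z$ would be adjacent to $s$ and $s^+$ for any $s \in U_i$. So $U_i$ is a clique.

Write $\pi(U)$ for the least number of paths in a cover of $G[U]$. For $i \geq 1$, the cycle $C$ meets $T_i$ in at least $\pi(T_i)$ paths, each entered and left through $X$. As $X$ is complete to $M$, we could extend $C$ by substituting a cover of $G[T_i \cup \{z\}]$ with the same number of paths. Hence
\begin{equation}\label{gain}
\pi(T_i) \leq \pi(T_i \cup \{z\}) - 1 \qquad (1 \leq i \leq r).
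\end{equation}

Suppose that $H$ meets $M$ in $h$ paths, and that $a_i$ of its edges join $T_i$ to $X$. By Lemma \ref{minimal}(b), the two neighbours on $H$ of a vertex of $B$ are nonadjacent, so neither lies in $B \cup X$. It follows that $a_0 + \cdots + a_r = 2h$ and $|M \setminus B| \geq h$. Each path in which $H$ meets $T_i$ has type $XX$, $XB$ or $BB$, according to where $H$ continues from its ends. Put $\varepsilon_i = 1/2$ if $T_i$ contains a path of type $XB$, and $\varepsilon_i = 1$ otherwise. Since $H$ meets both $B$ and $X$, some $\varepsilon_i$ equals $1/2$. We claim that
\begin{equation}\label{merge}
\max\{\pi(T_i),\ \pi(T_i \cup \{z\})\} \leq a_i/2 + \varepsilon_i \qquad (0 \leq i \leq r).
\end{equation}
All ends from which $H$ continues to $B$ lie in the clique $U_i$. So the paths of type $BB$, if any, can be joined into one path with both ends in $U_i$. If $\varepsilon_i = 1$, then this path and the $a_i/2$ paths of type $XX$ cover $G[T_i]$. We can append $z$ to the joined path, or use $z$ in its place if it does not exist. If $\varepsilon_i = 1/2$, append the joined path to a path of type $XB$, and then join the paths of type $XB$ in pairs by edges of $U_i$. This gives a cover with $\lceil a_i/2 \rceil$ paths. It has an end in $U_i$ or an edge within $U_i$, and $z$ can be inserted there. This proves \eqref{merge}.

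Now use \eqref{merge} for $T_0$, and both \eqref{gain} and \eqref{merge} for the other sets $T_i$. We find that $\pi(M \setminus B)$ and $\pi((M \setminus B) \cup \{z\})$ are each at most
\[ h + \varepsilon_0 + \cdots + \varepsilon_r - r \leq h + 1/2. \]
Both sets therefore have covers with exactly $h$ paths. Substituting these for the paths in which $H$ meets $M$ gives cycles with vertex sets $V(G) \setminus B$ and $(V(G) \setminus B) \cup \{z\}$. By minimality the first set is $S$, and so the second cycle is an extension of $C$, a contradiction.
\end{proof}

\section{Future work}\label{open}

Let $f(k)$ be the least order of a $k$-connected counterexample to Hendry's Conjecture. Theorems \ref{range} and \ref{connected} give $f(k) = 2k+11$ for $k=2$ and for $k \geq 603$, whereas $f(3) = 15$. The saving at $k=3$ occurs because the graph $L$ in Theorem \ref{examples} is connected when no isolated vertices are added. We have not tried to optimize the constant $603$, but the counting in Theorem \ref{connected} does not reach small values of $k$.

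\begin{ques}
Is $f(k) = 2k+11$ for every $k \geq 4$?
\end{ques}

The graph $G_0$ attains our bounds on order, cycle length, clique number and independence number simultaneously. Counterexamples on $15$ vertices are not unique, since $K_2 \vee F(2,1)$ is another. However, $G_0$ is a spanning subgraph of this graph, and by \cite{RLWY21} the smallest example of \cite{LS15} is $G_0$ with one edge deleted.

\begin{ques}
Is every counterexample on $15$ vertices isomorphic to a spanning subgraph of $K_2 \vee F(2,1)$?
\end{ques}

\end{document}
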